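\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Coincidence of Disorder Thresholds and Decay of the Partition Function\\
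for Brownian Directed Polymers with General Spatial Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Brownian directed polymer in a Gaussian environment that is white in time, with a nonnegative spatial covariance $Q$ tending to zero at infinity at an arbitrary rate. We determine exactly when the strong-disorder threshold $\beta_c$ equals the very-strong-disorder threshold $\bar\beta_c$. Let $G(T)$ be the mean overlap of two free Brownian paths up to time $T$. If $G(\infty)<\infty$, then $0<\beta_c=\bar\beta_c<\infty$. This covers, in $d\ge3$, all radial and product kernels with decay exponent larger than $2$. The thresholds differ if and only if $G(\infty)=\infty$ and $Q$ satisfies Hardy's inequality. We then describe the whole intermediate phase $0<\beta<\bar\beta_c$. The normalized partition function $W_T$ decays at most polynomially. For kernels comparable to a radial nonincreasing function, $-\log W_T\asymp G(T)$. If $|x|^2Q(x)\to0$, then $\log W_T\sim-\beta^2G(T)/2$ almost surely, with Gaussian fluctuations of variance $\beta^2G(T)$. The proofs consist of a scale-invariant tail bound, analyticity of the Ornstein--Uhlenbeck semigroup in $L^q$, and convexity of the entropy in the intensity of the noise. Together these carry second-moment computations beyond the $L^2$ regime.
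\end{abstract}

\section{Introduction and main results}

\subsection{The Gaussian Brownian polymer}

The normalized partition function of a directed polymer may tend to zero, and it may do so exponentially fast. For the Brownian polymer of Rovira and Tindel~\cite{RT}, Lacoin~\cite[Section~1.2]{Lac11} recorded the conjecture that these two effects set in at the same temperature. Cao, Rang and Wu~\cite{CRW} recently showed that this fails in dimensions $d\ge3$ when the covariance decays like $|x|^{-2}$. Here we find all decaying covariances for which the conjecture is true, and we describe the phase that opens up when it is false.

Let $B$ be a standard Brownian motion in $\R^d$, with law $P_x$ when started from $x$ and with heat kernel $g_t$. We put $P=P_0$ and write $P[\,\cdot\,]$ for expectations. Throughout, $Q:\R^d\to[0,1]$ is continuous and positive definite, and $Q(0)=1$. Let $\mathfrak H$ be the Hilbert space spanned by vectors $e_x$ with $\langle e_x,e_y\rangle=Q(x-y)$. The environment is an isonormal Gaussian process $\omega$ on $L^2(\R_+;\mathfrak H)$, with law $\Pp$, expectation $\E$ and time filtration $(\cF_t)$. For a bounded interval $I$ set $H_I(B)=\omega(\1_I\,e_B)$, so that
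\[
 \E[H_I(B)H_I(B')]=\int_IQ(B_s-B'_s)\dd s .
\]
The normalized partition function at inverse temperature $\beta\ge0$ is
\[
 W_T=W_T(\beta):=P\big[\exp\{\beta H_{[0,T]}(B)-\tfrac12\beta^2T\}\big].
\]
We write $W_T^x$ or $W_T^\nu$ when the path starts from a point $x$ or from a law $\nu$.

We recall some basic facts from \cite{RT,Lac11}. The process $W_T$ is a continuous positive martingale. Its limit $W_\infty$ is either almost surely positive (weak disorder) or almost surely zero (strong disorder). The free energy
\[
 p(\beta):=\lim_{T\to\infty}\frac1T\,\E\log W_T(\beta)\le0
\]
is also the almost sure limit of $T^{-1}\log W_T$, and is continuous and nonincreasing in $\beta$. Very strong disorder means $p(\beta)<0$. The two thresholds are
\[
 \beta_c:=\sup\{\beta:W_\infty(\beta)>0\text{ a.s.}\},\qquad
 \bar\beta_c:=\sup\{\beta:p(\beta)=0\},
\]
and $\beta_c\le\bar\beta_c$.

\subsection{The covariance structure}

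Two functionals of $Q$ enter our results. The first is the mean free overlap
\[
 G(T):=\int_0^TP[Q(\sqrt2B_s)]\dd s .
\]
For $d\ge3$, the limit $G(\infty)$ is a constant multiple of $\int Q(x)|x|^{2-d}\dd x$. For $d\le2$ it is infinite. The second is the Hardy constant, defined for bounded measurable $V\ge0$ by
\[
 \norm V_*:=\sup\Big\{\int Vf^2\dd x:\ f\in C_c^\infty(\R^d),\ \int|\nabla f|^2\dd x\le1\Big\}.
\]
We always have $0<\norm Q_*\le G(\infty)$ (Lemma~\ref{lem:tight}), and $\norm Q_*=\infty$ if $d\le2$. We put
\[
 \beta_2:=\norm Q_*^{-1/2},
\]
which is the value above which $\E W_T^2$ grows exponentially. We say that $Q$ has a \emph{weak tail} if
\begin{equation}
 \lim_{R\to\infty}\norm{Q\1_{\{|x|>R\}}}_*=0 .
 \label{eq:T}
\end{equation}
By the classical Hardy inequality $\norm V_*\le4(d-2)^{-2}\sup_x|x|^2V(x)$, this holds whenever $d\ge3$ and $|x|^2Q(x)\to0$.

The kernels considered in \cite{Lac11,CRW} are the radial and the product kernels
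\begin{equation}
 Q(x)\asymp(1+|x|)^{-\vartheta},
 \qquad
 Q(x)\asymp\prod_{j=1}^d(1+|x_j|)^{-\alpha_j},
 \label{eq:kernels}
\end{equation}
where $\alpha_j\in(0,1)$ and $\kappa:=\sum_j\alpha_j$.

\subsection{Main results}

\begin{theorem}\label{thm:thresholds}
Assume that $Q(x)\to0$ as $|x|\to\infty$.
\begin{enumerate}
\item If $G(\infty)<\infty$, then
\[
 0<\beta_c=\bar\beta_c<\infty .
\]
Moreover, for every $\beta\ne\beta_2$, strong disorder holds if and only if $p(\beta)<0$. In particular, if $\beta_c\neq\beta_2$, weak disorder holds at $\beta_c$.
\item If $G(\infty)=\infty$ and $\norm Q_*<\infty$, then $0=\beta_c<\bar\beta_c<\infty$.
\item If $\norm Q_*=\infty$, then $\beta_c=\bar\beta_c=0$.
\end{enumerate}
\end{theorem}

So the thresholds can differ only when there is no weak-disorder phase at all. The next two theorems describe the partition function in case (ii). They are not restricted to small $\beta$.

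\begin{theorem}\label{thm:decay}
Let $\beta>0$ satisfy $p(\beta)=0$.
\begin{enumerate}
\item There is $C=C(d,\beta)$ such that, for all $T\ge2$,
\[
 \frac{\beta^2G(T)}{128d^2}\le-\E\log W_T\le C\log T,
 \qquad
 \Var(\log W_T)\le-2\,\E\log W_T .
\]
If $G(\infty)=\infty$, then $\log W_T/\E\log W_T\to1$ almost surely.
\item If $\beta<\bar\beta_c$ and $Q(x)\asymp\psi(|x|)$ for some nonincreasing function $\psi$, then
\[
 -\E\log W_T\asymp G(T),\qquad T\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:T} and $G(\infty)=\infty$. For every $0<\beta<\bar\beta_c$, as $T\to\infty$,
\[
 \frac{\log W_T}{G(T)}\longrightarrow-\frac{\beta^2}2\quad\text{a.s.},
 \qquad
 \frac{\log W_T-\E\log W_T}{\beta\sqrt{G(T)}}\Longrightarrow N(0,1).
\]
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $d\ge3$.
\begin{enumerate}
\item For the kernels \eqref{eq:kernels} with $\vartheta>2$ or $\kappa>2$, and for compactly supported $Q$, we have $0<\beta_c=\bar\beta_c<\infty$.
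\item For the kernels \eqref{eq:kernels} with $\vartheta=2$ or $\kappa=2$, and for every $0<\beta\le\bar\beta_c$, there are $0<c<C<\infty$ such that almost surely $T^{-C}\le W_T\le T^{-c}$ for all large $T$.
\item Let $Q(x)\sim b\,|x|^{-2}(\log|x|)^{-a}$ with $a,b>0$. The thresholds agree if and only if $a>1$. For $a=1$ and $0<\beta<\bar\beta_c$, almost surely
\[
 W_T=(\log T)^{-\frac{b\beta^2}{2(d-2)}+o(1)} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Two points are left open. If it happens that $\beta_c=\beta_2$ in Theorem~\ref{thm:thresholds}(i), we do not decide the phase at that single value. For simple random walk in an i.i.d.\ environment this case does not occur; the delicate dimension $d=3$ is treated in \cite{BT,BS}. Also, we prove the bound $-\E\log W_T\le CG(T)$ for radial kernels, for kernels with a weak tail, and when $G(T)\asymp\log T$, but not for every $Q$.
\end{remark}

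\subsection{Separation and coincidence of the two thresholds}

For lattice polymers in an i.i.d.\ environment, equality of the thresholds was conjectured in \cite{CH,CY}. It was proved by Junk and Lacoin~\cite{JL1,JL2}, who also showed that weak disorder holds at the critical point. The thresholds can be separated by changing the walk or the underlying graph \cite{Viv,CSZ,CN}.

For the present model, Lacoin~\cite{Lac11} proved for radial kernels that $\beta_c>0$ when $d\ge3$ and $\vartheta>2$, and that $\bar\beta_c=0$ when $\vartheta<2$. Cao, Rang and Wu~\cite{CRW} treated product kernels and the marginal radial cases. For $d\ge3$ they obtained $\beta_c=0<\bar\beta_c$ at decay exponent $2$, and for $\kappa>2$ they obtained $0<\beta_c\le\bar\beta_c<\infty$. To our knowledge, the equality $\beta_c=\bar\beta_c>0$ was not known for any covariance in this model, even a compactly supported one as in \cite{MSZ}. Theorem~\ref{thm:thresholds}(i) proves it under a condition which, by parts (ii) and (iii), is necessary.

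\subsection{The intermediate phase}

The argument for strong disorder in \cite{CRW} is by contradiction and gives no rate of decay. Other work on the inverse-square kernel in $d\ge3$ concerns weak coupling. Mueller and Tribe~\cite{MT} constructed measure-valued solutions of the stochastic heat equation in the $L^2$ regime. Dunlap, Hairer and Li~\cite{DHL} obtained log-normal limits when the noise is attenuated by a logarithmic factor. The free energy for critical correlations in dimension two is studied in \cite{BC}.

Theorem~\ref{thm:clt} is a log-normal limit theorem at fixed temperature. It remains true for any $\beta\in(\beta_2,\bar\beta_c)$, where the second moment grows exponentially. For the second moment itself, bounds of the form $\log\E W_T^2\le CG(T)$ below $\beta_2$ are in the spirit of the estimates for Schr\"odinger operators in \cite{FNV}.

Our method has three steps.

\emph{First}, if $p(\beta')=0$, the partition function of a single diffusive block is bounded in some $L^q$ with $q>1$, uniformly in the size of the block. This adapts the rare-event argument of Junk and Lacoin~\cite{JL1,JL2}. The exponent $1+2/d$ which it produces goes back to Junk~\cite{Junk}.

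\emph{Second}, lowering $\beta'$ to $\beta$ amounts to applying the Ornstein--Uhlenbeck semigroup, and this damps the high Wiener chaoses even in $L^q$. The block is therefore governed by its low chaoses, whose norms are explicit. Smoothing estimates of this kind are known in Banach space theory \cite{MN,EI}.

\emph{Third}, the entropy $\E[W_T\log W_T]$ is convex in the time profile of the noise intensity. This is the concavity of mutual information in Gaussian channels \cite{PP}. It allows us to switch the noise off on a sparse set of time windows, after which the blocks can be added up.

The second and third steps take the place of the endpoint localization used in \cite{JL1,JL2}, and they also apply when $G(\infty)=\infty$.

\subsection{Organization}

Section~\ref{sec:second} contains the second-moment estimates. Sections~\ref{sec:tail}, \ref{sec:chaos} and \ref{sec:entropy} carry out the three steps above. Section~\ref{sec:proofs} proves the main results, except for the statement at the critical point. That statement is proved in Section~\ref{sec:critical}, by adapting the localization argument of Junk and Lacoin. Appendix~\ref{app} records the Gaussian inequalities that we use.

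Throughout, $q:=1+1/d\in(1,2]$. For $X\ge0$ with $\E X=1$ we write $\Ent(X):=\E[X\log X]$. By Jensen's inequality,
\begin{equation}
 \Ent(X)\le\frac1{r-1}\log\E X^r,\qquad r>1 .
 \label{eq:renyi}
\end{equation}
For $0<t<t'$ and $V\ge0$ we put
\[
 X_{t,t'}(\beta):=P\big[\exp\{\beta H_{[t,t']}(B)-\tfrac12\beta^2(t'-t)\}\big],
 \qquad
 O_V(t,t'):=\int_t^{t'}V(\sqrt2B_s)\dd s .
\]
Thus $X_{t,t'}$ is the partition function with the noise switched off before time $t$. Its $n$-th Wiener chaos has squared $L^2$ norm $\beta^{2n}P[O_Q(t,t')^n]/n!$. Let $T_\rho$ be the Ornstein--Uhlenbeck operator, which multiplies the $n$-th chaos by $\rho^n$. Then
\begin{equation}
 T_\rho X_{t,t'}(\beta)=X_{t,t'}(\rho\beta),
 \qquad
 \E X_{t,t'}(\beta)^2=P\big[e^{\beta^2O_Q(t,t')}\big].
 \label{eq:OU}
\end{equation}

\section{Second moments and the Hardy constant}\label{sec:second}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, let $\norm\cdot_\gamma$ be the norm of $L^2(\gamma)$, and put $\cE(f):=\frac12\int|\nabla f|^2\dd\gamma$.

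\begin{lemma}\label{lem:FK}
Let $0<t<t'$ and let $U\ge0$ be bounded and measurable on $[t,t']\times\R^d$. Put $u_s(y):=sU(s,\sqrt s\,y)$ and $O:=\int_t^{t'}U(s,B_s)\dd s$. For $\lambda\in\R$,
\begin{equation}
 \log P[e^{\lambda O}]\le\int_t^{t'}\sup_{\norm f_\gamma=1}
 \Big\{\lambda\int u_sf^2\dd\gamma-\cE(f)\Big\}\frac{\dd s}s .
 \label{eq:FK}
\end{equation}
Suppose in addition that, for all $f$ and all $s\in[t,t']$,
\begin{equation}
 \int u_sf^2\dd\gamma\le k\big(\cE(f)+\norm f_\gamma^2\big).
 \label{eq:formk}
\end{equation}
If $0<\delta\le1$ and $8|\lambda|k\le\delta$, then
\begin{equation}
 \log P[e^{\lambda O}]\le(\lambda+\delta|\lambda|)\,P[O].
 \label{eq:linear}
\end{equation}
\end{lemma}

\begin{proof}
The process $Z_r=e^{-r/2}B_{e^r}$ is a stationary reversible diffusion with invariant law $\gamma$ and Dirichlet form $\cE$, and $O=\int_{\log t}^{\log t'}u_{e^r}(Z_r)\dd r$. Let $f_r$ be the Feynman--Kac evolution with potential $\lambda u_{e^r}$, started from the constant $1$ at $r=\log t$. Then
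\[
 \frac{\mathrm d}{\mathrm dr}\norm{f_r}_\gamma^2
 =2\Big(\lambda\int u_{e^r}f_r^2\dd\gamma-\cE(f_r)\Big),
 \qquad
 P[e^{\lambda O}]=\int f_{\log t'}\dd\gamma\le\norm{f_{\log t'}}_\gamma .
\]
Gronwall's lemma gives \eqref{eq:FK}.

Now let $\norm f_\gamma=1$ and write $f=a+f_0$, where $a$ is a constant and $f_0$ has mean zero. Then $a^2=1-\norm{f_0}_\gamma^2$. The Gaussian Poincar\'e inequality gives $\norm{f_0}^2_\gamma\le2\cE(f)$. By \eqref{eq:formk}, $\int u_s\dd\gamma\le k$ and $\int u_sf_0^2\dd\gamma\le3k\cE(f)$. Using $2|f_0|\le\delta+\delta^{-1}f_0^2$, we obtain
\[
 \Big|\int u_sf^2\dd\gamma-\int u_s\dd\gamma\Big|
 \le2k\cE(f)+\delta\int u_s\dd\gamma+3k(1+\delta^{-1})\cE(f)
 \le\delta\int u_s\dd\gamma+\frac{8k}\delta\cE(f).
\]
Hence the supremum in \eqref{eq:FK} is at most $(\lambda+\delta|\lambda|)\int u_s\dd\gamma$. Since $\int u_s\dd\gamma=sP[U(s,B_s)]$, this proves \eqref{eq:linear}.
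\end{proof}

\begin{lemma}\label{lem:hardy}
Let $V\ge0$ be bounded and measurable, and let $t,\lambda,h>0$ and $K>1$.
\begin{enumerate}
\item $t\,P[V(\sqrt2B_t)]\le d\norm V_*$.
\item If $\lambda\norm V_*\le1$, then $P[e^{\lambda O_V(t,Kt)}]\le K^{d/4}$.
\item If $\norm V_*\le h$, then for all $n\ge1$,
\[
 \frac1{n!}P[O_V(t,Kt)^n]\le2K(8dh)^{n-1}P[O_V(t,Kt)].
\]
\item If $\sup_{t\ge1}P[e^{\lambda O_V(t,2t)}]<\infty$, then $\lambda\norm V_*\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U(s,x)=V(\sqrt2x)$, so that $u_s(y)=sV(\sqrt{2s}\,y)$. By scaling, $\norm{u_s}_*=\frac12\norm V_*$. For $F=f\,g_1^{1/2}$, integration by parts gives
\[
 \int|\nabla F|^2\dd y=\int\Big(|\nabla f|^2+\Big(\frac d2-\frac{|y|^2}4\Big)f^2\Big)\dd\gamma .
\]
Therefore
\begin{equation}
 \int u_sf^2\dd\gamma\le\norm V_*\Big(\cE(f)+\frac d4\norm f_\gamma^2\Big).
 \label{eq:formV}
\end{equation}
Taking $f=1$ gives (i). Inserting \eqref{eq:formV} into \eqref{eq:FK} gives (ii).

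For (iii), write $O=O_V(t,Kt)$ and apply \eqref{eq:linear} with $k=dh$, $\delta=1$ and $\lambda=1/(8dh)$. By (i), $2\lambda P[O]\le\frac14\log K$. Hence
\[
 \frac{\lambda^n}{n!}P[O^n]\le e^{2\lambda P[O]}-1\le2K\lambda P[O].
\]

For (iv), suppose that $\lambda\norm V_*>1$. Then some $f\in C_c^\infty$ with $\norm f_2=1$ has $\eta:=\lambda\int Vf^2-\int|\nabla f|^2>0$. For $t\ge1$ we have $g_{2t}\ge c\,t^{-d/2}|f|$ and $1\ge c|f|$. Positivity of the Feynman--Kac semigroup and the spectral theorem give
\[
 P[e^{\lambda O_V(t,2t)}]=\langle g_{2t},e^{t(\Delta+\lambda V)}1\rangle
 \ge c^2t^{-d/2}\langle f,e^{t(\Delta+\lambda V)}f\rangle\ge c^2t^{-d/2}e^{\eta t},
\]
which is unbounded.
\end{proof}

\begin{lemma}\label{lem:tight}
We have $\norm Q_*\le G(\infty)$. If $G(\infty)<\infty$ and $Q(x)\to0$ as $|x|\to\infty$, then \eqref{eq:T} holds.
\end{lemma}

\begin{proof}
Let $k(V):=\sup_x\int_0^\infty(g_{2s}*V)(x)\dd s$. Khasminskii's lemma \cite[Appendix~A]{CRW} says that $P[e^{\lambda O_V(0,\infty)}]\le(1-\lambda k(V))^{-1}$ whenever $\lambda k(V)<1$. So Lemma~\ref{lem:hardy}(iv) gives $\norm V_*\le k(V)$. The function $g_{2s}*Q$ is positive definite, hence maximal at the origin. Thus $k(Q)=G(\infty)$ and, for every $t_0>0$,
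\[
 k\big(Q\1_{\{|x|>R\}}\big)\le t_0\sup_{|x|>R}Q(x)+G(\infty)-G(t_0).
\]
Let $R\to\infty$ and then $t_0\to\infty$.
\end{proof}

\section{Fractional moments and a scale-invariant tail bound}\label{sec:tail}

\subsection{A finite-size criterion}

The following lemma is the usual coarse-graining argument of \cite{Lac10,BL}; see also \cite[Section~5]{CRW}. For $L>0$ and $z\in\Z^d$, put $\Lambda_z:=\sqrt L\,(z+[0,1)^d)$.

\begin{lemma}\label{lem:finite}
There is $\eps_d>0$, depending only on $d$, with the following property. Suppose that for some $L>0$ there is an event $A\in\cF_L$ such that
\[
 \Pp(A)\le\eps_d,\qquad\sup_{x\in\Lambda_0}\E[W_L^x\1_{A^c}]\le\eps_d .
\]
Then $p(\beta)<0$.
\end{lemma}

\begin{proof}
Put $\phi:=\1_{A^c}+\eps_d\1_A$, so that $\E\phi^{-1}\le2$. Let $W_L^x(\Lambda_z)$ be the part of $W^x_L$ that comes from paths ending in $\Lambda_z$. For a constant $C$ depending only on $d$,
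\[
 a(z):=\sup_{x\in\Lambda_0}\E[\phi\,W_L^x(\Lambda_z)]\le\min\{2\eps_d,\,Ce^{-|z|^2/C}\}.
\]
Choose $\eps_d$ so small that $\sum_z(2a(z))^{1/2}\le\frac12$.

For $\mathbf z=(z_1,\dots,z_n)$ and $z_0=0$, let $W(\mathbf z)$ be the part of $W_{nL}$ that comes from paths with $B_{kL}\in\Lambda_{z_k}$ for all $k\le n$. Let $\phi_{\mathbf z}$ be the product, over $1\le k\le n$, of the translates of $\phi$ by $((k-1)L,\sqrt L\,z_{k-1})$. The Cauchy--Schwarz inequality, independence of the time blocks and the Markov property give
\[
 \E W(\mathbf z)^{1/2}
 \le(\E\phi_{\mathbf z}^{-1})^{1/2}\,\E[\phi_{\mathbf z}W(\mathbf z)]^{1/2}
 \le\prod_{k=1}^n\big(2a(z_k-z_{k-1})\big)^{1/2}.
\]
Summing over $\mathbf z$ gives $\E W_{nL}^{1/2}\le2^{-n}$. By Jensen's inequality, $p(\beta)\le-2L^{-1}\log2$.
\end{proof}

\subsection{The tail bound}

We use the following comparison, which follows from $|y-x|^2\le2|y-z|^2+2|x-z|^2$:
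\begin{equation}
 g_{2t}(y-x)\ge c_d\,g_t(y-z)
 \qquad\text{if }x\in z+\sqrt t\,[0,1)^d,\qquad c_d:=(2e)^{-d/2}.
 \label{eq:heat}
\end{equation}

\begin{proposition}\label{prop:tail}
Assume $p(\beta)=0$ and let $K>1$. There is $C=C(d,K)$ such that, for all $t,\lambda>0$,
\[
 \E\big[X_{t,Kt}\1_{\{X_{t,Kt}>\lambda\}}\big]\le C\lambda^{-2/d}.
\]
\end{proposition}

\begin{proof}
Call the left-hand side $a$. Then $a\le1$, and we may assume $a>0$. Let $M\ge1$ and $R\ge3$ be constants, to be chosen depending only on $d$. Put
\[
 N:=\lceil M/a\rceil,\qquad\ell:=(K+1)t,\qquad L:=N\ell .
\]
For $0\le i<N$, let $Y^{i,y}$ be the normalized partition function on the time interval $[i\ell+2t,(i+1)\ell]$, for paths starting from $y$. For $z\in\sqrt t\,\Z^d$ put
\[
 X^{i,z}:=\int g_t(y-z)\,Y^{i,y}\dd y .
\]
Each $X^{i,z}$ has the law of $X_{t,Kt}$. Let $A$ be the event that $X^{i,z}>\lambda$ for some $i<N$ and some $z$ with $|z|_\infty\le R\sqrt L$.

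\emph{The event $A$ is likely under the size-biased law.} Fix $x\in\Lambda_0$. Let $\widetilde\Pp_x$ be the law of $(B,\omega)$ with density $\exp\{\beta H_{[0,L]}(B)-\beta^2L/2\}$ with respect to $P_x\otimes\Pp$. Under this law $B$ is a Brownian motion, and $\E[W^x_L\1_{A^c}]=\widetilde\Pp_x(A^c)$.

Let $z_i\in\sqrt t\,\Z^d$ be the point with $B_{i\ell}\in z_i+\sqrt t\,[0,1)^d$, and let $S_i:=\{X^{i,z_i}>\lambda\}$. Given the path and the environment up to time $i\ell$, the probability of $S_i$ is
\[
 \int g_{2t}(y-B_{i\ell})\,\E\big[Y^{i,y}\1_{\{X^{i,z}>\lambda\}}\big]\Big|_{z=z_i}\dd y\ \ge\ c_d\,a,
\]
by \eqref{eq:heat}. If some $S_i$ occurs and $\sup_{s\le L}|B_s-x|_\infty\le(R-2)\sqrt L$, then $A$ occurs. Hence
\[
 \widetilde\Pp_x(A^c)\le e^{-c_dM}+P\Big(\sup_{s\le1}|B_s|_\infty>R-2\Big).
\]
We fix $M$ and $R$ so that the right-hand side is at most $\eps_d$.

\emph{The probability of $A$ under $\Pp$.} We have $\Pp(X_{t,Kt}>\lambda)\le a/\lambda$ and $N\le2M/a$. A union bound gives
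\[
 \Pp(A)\le N\big(2R\sqrt{N(K+1)}+1\big)^d\,\frac a\lambda\le C(d,K)\,\frac{a^{-d/2}}\lambda .
\]
Since $p(\beta)=0$, Lemma~\ref{lem:finite} forces $\Pp(A)>\eps_d$. This is the desired bound on $a$.
\end{proof}

\begin{corollary}\label{cor:Lq}
Assume $p(\beta)=0$. Then:
\begin{enumerate}
\item $\norm{X_{t,Kt}(\beta)}_q\le C(d,K)$ for all $t>0$;
\item $\beta^2\norm Q_*\le d$;
\item $\E W_T^q\le C(d,\beta)\,T^{qd/2}$ for all $T\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:tail}, because
\[
 \E X^q=(q-1)\int_0^\infty\lambda^{q-2}\,\E[X\1_{\{X>\lambda\}}]\dd\lambda
 \qquad\text{and}\qquad q-1<2/d .
\]

By (i), \eqref{eq:OU} and hypercontractivity (Lemma~\ref{lem:semigroup}(i)), the variables $X_{t,2t}(\beta/\sqrt d)$ are bounded in $L^2$. Lemma~\ref{lem:hardy}(iv) then gives (ii).

For (iii), write $W_{T+1}=P[\zeta\eta]$, where $\zeta$ and $\eta$ are the normalized weights of the path on $[0,1]$ and on $[1,T+1]$. By H\"older's inequality, $P[\zeta\eta]^q\le P[\eta]^{q-1}P[\zeta^q\eta]$. We first average over the noise in $[0,1]$, using $\E\zeta^q\le e^{\beta^2}$. This gives, for every $\beta$,
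\begin{equation}
 \E W_{T+1}^q\le e^{\beta^2}\,\E(W_T^{g_1})^q .
 \label{eq:start}
\end{equation}
For $T\ge1$ we have $g_1\le T^{d/2}g_T$, and $W_T^{g_T}$ has the law of $X_{T,2T}$. So (iii) follows from (i).
\end{proof}

\section{Wiener chaos and the entropy of one block}\label{sec:chaos}

\subsection{Damping of high chaoses in $L^q$}

\begin{lemma}\label{lem:damping}
For $\rho\in(0,1)$ there is $c=c(q,\rho)>0$ with the following property. If $f\in L^2(\Pp)$ has no component in the chaoses of order $0,\dots,N$, then
\[
 \norm{T_\rho f}_q\le e^{-cN}\norm f_q .
\]
\end{lemma}

\begin{proof}
We may assume $\norm f_q=1$. The function $F(z):=T_{e^{-z}}f$, with values in $L^2\subset L^q$, is continuous on $\{\Re z\ge0\}$ and holomorphic in the interior. Define $z_1\ge0$ by $e^{-2z_1}=q-1$, and put $z_2:=z_1+1+\log(1/\rho)$. With $\alpha=\alpha_q$ from Lemma~\ref{lem:semigroup}(ii), consider the triangle
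\[
 D:=\{z:|\arg z|<\alpha,\ \Re z<z_2\}.
\]
On its two slanted sides, $\norm{F(z)}_q\le1$. On its vertical side, hypercontractivity gives
\[
 \norm{F(z)}_q\le\norm{F(z)}_2\le e^{-N}\norm{F(z_1)}_2\le e^{-N}.
\]
The function $\log\norm{F(z)}_q$ is subharmonic. At the point $z=\log(1/\rho)\in D$ it is therefore at most $-cN$, where $c>0$ is the harmonic measure of the vertical side seen from that point.
\end{proof}

\subsection{The one-block estimate}

We split the covariance into a part $V_2$ with a small Hardy constant and a remainder $V_1$. The next proposition shows that the entropy of a block is at most its first-order value, up to an error which is small when two free paths rarely feel $V_1$.

\begin{proposition}\label{prop:block}
Let $0<\beta<\beta'$ with $p(\beta')=0$, and let $K>1$ and $\delta\in(0,1)$. There are $\eps,\theta\in(0,1)$ and $C<\infty$, depending only on $d$, $K$, $\delta$ and $\beta/\beta'$, such that the following holds. If $Q=V_1+V_2$ with measurable $V_1,V_2\ge0$ and $\beta'^2\norm{V_2}_*\le\eps$, then for every $t>0$,
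\[
 \Ent\big(X_{t,Kt}(\beta)\big)\le\Big(\frac12+\delta\Big)\beta^2\big(G(Kt)-G(t)\big)
 +C\big(\beta'^2P[O_{V_1}(t,Kt)]\big)^\theta .
\]
\end{proposition}

\begin{proof}
Put $\rho:=\beta/\beta'$, $f:=X_{t,Kt}(\beta')$ and $X:=T_\rho f=X_{t,Kt}(\beta)$. Set
\[
 m_i:=\beta'^2P[O_{V_i}(t,Kt)],\qquad m:=m_1+m_2=\beta'^2\big(G(Kt)-G(t)\big).
\]
By Corollary~\ref{cor:Lq}, $\norm f_q\le C$ and $\beta'^2\norm{V_1}_*\le\beta'^2\norm Q_*\le d$. By Lemma~\ref{lem:hardy}(i),
\begin{equation}
 m\le d^2\log K,\qquad m_2\le d\,\eps\log K .
 \label{eq:m}
\end{equation}
If $m_1>1$, the claim follows from \eqref{eq:renyi} and $\norm X_q\le\norm f_q$. We assume $0<m_1\le1$. If $m_1=0$, the same proof applies with $N\to\infty$ below.

\emph{Low chaoses.} Let $f_n$ be the $n$-th chaos of $f$. Then $f_0=1$, and $f_1$ is a centered Gaussian variable with variance $m$. Use $O_Q^n\le2^{n-1}(O_{V_1}^n+O_{V_2}^n)$ and Lemma~\ref{lem:hardy}(iii). With $A:=16d^2$, this gives
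\[
 \norm{f_n}_2^2\le2K\big(A^{n-1}m_1+(16d\eps)^{n-1}m_2\big),\qquad n\ge1 .
\]
Assume $16d\eps\le\frac12$. Let $N$ be the least integer $N\ge1$ such that $A^N\ge m_1^{-1/2}$. Then $A^Nm_1\le Am_1^{1/2}$, and so
\begin{equation}
 \sum_{n=2}^N\norm{f_n}_2^2\le C\big(m_1^{1/2}+\eps m_2\big).
 \label{eq:low}
\end{equation}

\emph{High chaoses.} Let $f_{>N}:=f-\sum_{n\le N}f_n$. By \eqref{eq:m} and \eqref{eq:low}, the sum that we subtract is bounded in $L^2$. Hence $\norm{f_{>N}}_q\le C$. Lemma~\ref{lem:damping} and the choice of $N$ give
\begin{equation}
 \norm{T_\rho f_{>N}}_q\le Ce^{-cN}\le Cm_1^{c/(2\log A)} .
 \label{eq:high}
\end{equation}

\emph{Conclusion.} Write $X=1+\xi+u+v$, where
\[
 \xi:=\rho f_1,\qquad u:=\sum_{n=2}^N\rho^nf_n,\qquad v:=T_\rho f_{>N}.
\]
We have $\Ent(X)=\E\,\Phi(X)$ with $\Phi(x)=x\log x-x+1$. Lemma~\ref{lem:phi}, \eqref{eq:low} and \eqref{eq:high} yield
\begin{align*}
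 \Ent(X)&\le\frac{1+\delta}2\,\E\xi^2+C\,\E\big[|\xi|^3+u^2+|v|^q\big]\\
 &\le\frac{1+\delta}2\,\rho^2m+C\big(m_2^{3/2}+\eps m_2+m_1^\theta\big),
\end{align*}
where $C$ and $\theta\in(0,1)$ do not depend on $\eps$. By \eqref{eq:m}, we may choose $\eps$ so small that $C(m_2^{1/2}+\eps)\le\delta\rho^2/2$. Since $\rho^2m=\beta^2(G(Kt)-G(t))$, the proof is complete.
\end{proof}

\section{Convexity of the entropy and summation over scales}\label{sec:entropy}

\subsection{Convexity in the intensity of the noise}

The next lemma is known in information theory for finite-dimensional channels \cite{PP}. We include a proof for our setting.

\begin{lemma}\label{lem:convex}
Let $I_1,\dots,I_n$ be disjoint bounded intervals. For $\mathbf s\in[0,\infty)^n$ put
\[
 W(\mathbf s):=P\Big[\exp\sum_j\big(\sqrt{s_j}\,H_{I_j}(B)-\tfrac12s_j|I_j|\big)\Big].
\]
Then $\mathcal H(\mathbf s):=\Ent(W(\mathbf s))$ is a convex function of $\mathbf s$, and $\mathcal H(\mathbf s)\le\frac12\sum_js_j|I_j|$.
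\end{lemma}

\begin{proof}
Let $x_j:=\1_{I_j}e_B\in L^2(I_j;\mathfrak H)$, so that $\norm{x_j}^2=|I_j|$. Let $\mathsf b_j$ be independent cylindrical Brownian motions on the spaces $L^2(I_j;\mathfrak H)$. The law of $W=W(\mathbf s)$ does not change if we replace $\sqrt{s_j}H_{I_j}(B)$ by $\mathsf b_j(s_j)(x_j)$. Write $\langle\cdot\rangle$ for the corresponding Gibbs average over $B$, and put
\[
 C_{ji}:=\langle x_j\otimes x_i\rangle-\langle x_j\rangle\otimes\langle x_i\rangle .
\]

As processes in the variable $s_i$, both $W$ and $W\langle x_j\rangle$ are martingales. Their differentials are $W\langle x_i\rangle\cdot\mathrm d\mathsf b_i$ and $W\langle x_j\otimes x_i\rangle\,\mathrm d\mathsf b_i$. We apply It\^o's formula to $w\log w$ and then to $\norm a^2/w$. The second differential of the latter function is $2\norm{\mathrm da-(a/w)\,\mathrm dw}^2/w$. We obtain
\[
 \partial_j\mathcal H=\tfrac12\E\big[W\norm{\langle x_j\rangle}^2\big],
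 \qquad
 \partial_i\partial_j\mathcal H=\tfrac12\E\big[W\norm{C_{ji}}_{\rm HS}^2\big].
\]
There is no integrability problem, because the $x_j$ are bounded and $W$ has all moments.

The first formula gives $\partial_j\mathcal H\le|I_j|/2$, and hence the upper bound. For the convexity, let $C=(C_{ji})\ge0$ be the full covariance operator. For real numbers $c_j$, let $D$ be multiplication by $c_j$ on the $j$-th space. Then
\[
 \sum_{i,j}c_ic_j\norm{C_{ji}}_{\rm HS}^2=\operatorname{tr}(DCDC)=\norm{C^{1/2}DC^{1/2}}_{\rm HS}^2\ge0 .
\]
So the Hessian of $\mathcal H$ is nonnegative.
\end{proof}

\subsection{Switching off the noise}

At the cost of raising $\beta$ slightly, we can now bound the entropy of the whole system by a sum over diffusive blocks.

\begin{proposition}\label{prop:gaps}
Let $M\ge2$ be an integer, and put $K:=2^M-1$ and $\beta_1^2:=\frac M{M-1}\beta^2$. For $T\ge1$,
\[
 \Ent(W_T(\beta))\le2^M\beta_1^2+\frac1M\sum_{j:\,1\le2^j\le T}\Ent\big(X_{2^j,K2^j}(\beta_1)\big).
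\]
\end{proposition}

\begin{proof}
Partition $[0,T]$ into $I_{-1}=[0,1)$ and the intervals $I_j=[2^j,2^{j+1})\cap[0,T]$ with $j\ge0$. For $0\le i<M$, define a profile $\mathbf s^i$ by $s^i_j=0$ if $j\equiv i\pmod M$, and $s^i_j=\beta_1^2$ otherwise. The average of these $M$ profiles is the constant profile $\beta^2$. By Lemma~\ref{lem:convex},
\begin{equation}
 \Ent(W_T(\beta))\le\frac1M\sum_{i=0}^{M-1}\mathcal H(\mathbf s^i).
 \label{eq:average}
\end{equation}

Fix $i$. Under the profile $\mathbf s^i$, the noise before time $2^i$ contributes at most $2^M\beta_1^2$ to the entropy, again by Lemma~\ref{lem:convex}. After that time, for each $j\ge0$ with $j\equiv i\pmod M$, a gap $[2^j,2^{j+1})$ is followed by a run $[2^{j+1},2^{j+M})$ on which the noise is on. We may extend the last run beyond $T$, since by Jensen's inequality this can only increase the entropy.

We add the runs one at a time. Let $W'$ be the partition function up to time $2^j$, and let $\nu$ be the endpoint law of the corresponding polymer. Adding the next gap and run multiplies $W'$ by
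\[
 W''=\int X^x\,\nu(\mathrm dx).
\]
Here each $X^x$ is a space--time translate of $X_{2^j,K2^j}(\beta_1)$, and the family $(X^x)$ is independent of $\cF_{2^j}$. Since $\E[W''\mid\cF_{2^j}]=1$ and $x\log x$ is convex,
\begin{align*}
 \Ent(W'W'')&=\Ent(W')+\E\big[W'\,\E[W''\log W''\mid\cF_{2^j}]\big]\\
 &\le\Ent(W')+\Ent\big(X_{2^j,K2^j}(\beta_1)\big).
\end{align*}
Sum over $j\equiv i\pmod M$ and insert the result into \eqref{eq:average}.
\end{proof}

\begin{proposition}\label{prop:main}
Let $0<\beta<\bar\beta_c$ and $\delta\in(0,1)$. There are $\eps,\theta\in(0,1)$ and $K,C\in(1,\infty)$ such that the following holds. If $Q=V_1+V_2$ with measurable $V_1,V_2\ge0$ and $\norm{V_2}_*\le\eps$, then for all $T\ge1$,
\[
 \Ent(W_T)\le\Big(\frac12+\delta\Big)\beta^2G(T)+C+C\sum_{j:\,1\le2^j\le T}P[O_{V_1}(2^j,K2^j)]^\theta .
\]
\end{proposition}

\begin{proof}
Choose $M$ in Proposition~\ref{prop:gaps} so large that $\beta_1<\bar\beta_c$ and $\beta_1^2\le(1+\delta/2)\beta^2$. Choose $\beta'>\beta_1$ with $p(\beta')=0$. Apply Proposition~\ref{prop:block} to each block, with $\beta_1$ in place of $\beta$ and $\delta/4$ in place of $\delta$. A given time belongs to at most $M$ of the intervals $[2^j,K2^j)$. Hence
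\[
 \frac1M\sum_{j:\,1\le2^j\le T}\big(G(K2^j)-G(2^j)\big)\le G(KT)\le G(T)+d\norm Q_*\log K,
\]
where the last step uses Lemma~\ref{lem:hardy}(i). Finally, $\norm Q_*<\infty$ by Corollary~\ref{cor:Lq}(ii), and $(\frac12+\frac\delta4)(1+\frac\delta2)\le\frac12+\delta$.
\end{proof}

Note that $\bar\beta_c>0$ forces $\norm Q_*<\infty$, and hence $d\ge3$. Suppose now that \eqref{eq:T} holds. We may then take $V_1=Q\1_{\{|x|\le R\}}$ for a large $R$. Since $P[O_{V_1}(t,Kt)]\le Ct^{1-d/2}$, the sum in Proposition~\ref{prop:main} is bounded. Therefore, under \eqref{eq:T}, for all $0<\beta<\bar\beta_c$ and $\delta\in(0,1)$,
\begin{equation}
 \Ent(W_T)\le\Big(\frac12+\delta\Big)\beta^2G(T)+C(\beta,\delta,Q),\qquad T\ge1 .
 \label{eq:sharp}
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

We pass from the entropy to the typical behavior of $W_T$ by Lemma~\ref{lem:chen}. Applied to $F=\log W_T$, it gives
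\begin{equation}
 \tfrac12\Var(\log W_T)\le-\E\log W_T\le\Ent(W_T).
 \label{eq:transfer}
\end{equation}

\subsection{A change of measure}

For $0<t_0<T$, let
\[
 Y:=\omega\Big(s\mapsto\1_{[t_0,T]}(s)\int g_s(x)\,e_x\dd x\Big),
 \qquad\Gamma:=G(T)-G(t_0).
\]
Up to the factor $\beta$, the variable $Y$ is the first chaos of $X_{t_0,T}$. It is centered Gaussian with variance $\Gamma$. Its covariance with $H_{[0,T]}(B)$ is
\[
 O:=\int_{t_0}^T(g_s*Q)(B_s)\dd s,\qquad\text{and}\qquad P[O]=\Gamma .
\]
Hence, for $a>0$,
\[
 \E[W_Te^{-aY}]=e^{a^2\Gamma/2}\,P[e^{-a\beta O}].
\]
The function $g_s*Q$ is maximal at the origin. So \eqref{eq:formk} holds for $U(s,x)=(g_s*Q)(x)$ with
\[
 k=k(t_0):=\sup_{s\ge t_0}s\,(g_s*Q)(0)\le2d\norm Q_*,
\]
where the inequality is Lemma~\ref{lem:hardy}(i). If $8a\beta k(t_0)\le\delta\le1$, then Jensen's inequality and \eqref{eq:linear} give
\begin{equation}
 \E\log W_T\le\log\E[W_Te^{-aY}]\le\Big(\frac{a^2}2-(1-\delta)a\beta\Big)\Gamma .
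 \label{eq:tilt}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:decay}}

\paragraph{Part (i).}
The variance bound is contained in \eqref{eq:transfer}. The upper bound $C\log T$ follows from \eqref{eq:transfer}, \eqref{eq:renyi} and Corollary~\ref{cor:Lq}(iii). For the lower bound, Corollary~\ref{cor:Lq}(ii) gives $\beta^2k(t_0)\le2d^2$. So \eqref{eq:tilt} applies with $\delta=\frac12$ and $a=\beta/(32d^2)$, and its right-hand side is at most $-a\beta\Gamma/4$. Now let $t_0\downarrow0$.

Suppose that $G(\infty)=\infty$. The function $A(T):=-\E\log W_T$ is continuous and nondecreasing, and it tends to infinity. Choose $T_n$ with $A(T_n)=n^2$. Since $\Var(\log W_{T_n})\le2n^2$, Chebyshev's inequality and the Borel--Cantelli lemma give $\log W_{T_n}\sim-n^2$ almost surely. In particular $W_\infty=0$.

Write $\log W_T=\mathcal M_T-\frac12\langle\mathcal M\rangle_T$, where $\mathcal M$ is a continuous local martingale. As $W_\infty=0$, we have $\langle\mathcal M\rangle_\infty=\infty$, and therefore $\log W_T\sim-\frac12\langle\mathcal M\rangle_T$ almost surely. Both $\langle\mathcal M\rangle$ and $A$ are monotone, and $A(T_{n+1})/A(T_n)\to1$. So the convergence extends from $(T_n)$ to all times.

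\paragraph{Part (ii).}
It remains to prove the upper bound. Recall that $d\ge3$. Take $\eps,\theta,K$ from Proposition~\ref{prop:main} with $\delta=\frac12$, and put $\eps':=(d-2)^2\eps/4$. Let $S_{-1}$ be the open unit ball, and let $S_i:=\{2^i\le|x|^2<2^{i+1}\}$ for $i\ge0$. Call an index $i\ge0$ \emph{active} if $|x|^2Q(x)>\eps'$ somewhere on $S_i$, and call $-1$ active as well. Let $V_1$ be the restriction of $Q$ to the active sets $S_i$. Then $V_2:=Q-V_1\le\eps'|x|^{-2}$, so $\norm{V_2}_*\le\eps$ by Hardy's inequality.

Let $i\ge0$ be active. Since $Q$ is comparable to a radial nonincreasing function, $Q\ge c2^{-i}$ on $\{|x|^2\le2^i\}$. Therefore $G(2^i)-G(2^{i-1})\ge c$. It follows that at most $1+CG(T)$ active indices satisfy $2^i\le T$.

By Lemma~\ref{lem:hardy}(i),
\[
 \int_{S_i}Q\le C2^{id/2}P[Q(\sqrt2B_{2^i})]\le C2^{i(d/2-1)} .
\]
Consequently, for $j\ge0$,
\[
 P\big[O_{Q\1_{S_i}}(2^j,K2^j)\big]
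 \le C\,2^{(i-j)(d/2-1)}\exp\{-2^{i-j}/(4K)\}\le C\,2^{-|i-j|/2}.
\]
Since $\theta<1$, the sum in Proposition~\ref{prop:main} is at most
\[
 C\sum_{i\text{ active}}\ \sum_{j:\,1\le2^j\le T}2^{-\theta|i-j|/2}\le C(1+G(T)).
\]
We conclude by \eqref{eq:transfer} and $G(T)\ge G(1)>0$.
\qed

\subsection{Proof of Theorem~\ref{thm:clt}}

By Lemma~\ref{lem:hardy}(i), for every $R$,
\[
 s\,(g_s*Q)(0)\le2d\norm{Q\1_{\{|x|>R\}}}_*+CR^ds^{1-d/2}.
\]
As $d\ge3$, condition \eqref{eq:T} gives $k(t_0)\to0$ when $t_0\to\infty$. Given $\delta\in(0,1)$, fix $t_0$ with $8\beta^2k(t_0)\le\delta$, and put $F:=\log W_T-\beta Y$. By \eqref{eq:tilt} with $a=\beta$, and by \eqref{eq:sharp} and \eqref{eq:transfer},
\[
 -\Big(\frac12+\delta\Big)\beta^2G(T)-C
 \le\E\log W_T=\E F\le\log\E e^F
 \le-\Big(\frac12-\delta\Big)\beta^2G(T)+C .
\]
Since $\delta$ is arbitrary, $\E\log W_T\sim-\beta^2G(T)/2$. The almost sure limit now follows from Theorem~\ref{thm:decay}(i).

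Next, Lemma~\ref{lem:chen} and the last display give
\[
 \Var(F)\le2\big(\log\E e^F-\E F\big)\le4\delta\beta^2G(T)+C .
\]
Thus $(\log W_T-\E\log W_T)/(\beta\sqrt{G(T)})$ is within $L^2$ distance $2\sqrt\delta+o(1)$ of $Y/\sqrt{G(T)}$. The latter is a centered Gaussian variable whose variance tends to $1$. Letting $\delta\downarrow0$ proves the central limit theorem.
\qed

\subsection{Proof of Theorem~\ref{thm:thresholds}}

If $\beta\le\beta_2$, Lemma~\ref{lem:hardy}(ii) gives $\E W_T^2\le e^{\beta^2}T^{d/4}$ for $T>1$. Then $p(\beta)=0$, by \eqref{eq:transfer} and \eqref{eq:renyi}. Together with Corollary~\ref{cor:Lq}(ii), this shows that
\begin{equation}
 \beta_2\le\bar\beta_c\le\sqrt d\,\beta_2<\infty .
 \label{eq:compare}
\end{equation}
Part (iii) follows.

Suppose that $G(\infty)=\infty$ and $\beta>0$. If $p(\beta)<0$, then $W_\infty=0$. If $p(\beta)=0$, then $W_\infty=0$ by Theorem~\ref{thm:decay}(i). Hence $\beta_c=0$, and part (ii) follows from \eqref{eq:compare}.

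Now suppose that $G(\infty)<\infty$. By Lemma~\ref{lem:tight}, we have $\beta_2>0$ and \eqref{eq:T} holds. For $0<\beta<\bar\beta_c$, the bounds \eqref{eq:sharp} and \eqref{eq:transfer} show that $-\E\log W_T$ is bounded. Since $\E\log^+W_T\le1$, Fatou's lemma gives $\E\log^-W_\infty<\infty$. So weak disorder holds for all $\beta<\bar\beta_c$. With \eqref{eq:compare}, this proves $0<\beta_c=\bar\beta_c<\infty$.

It also shows that strong and very strong disorder are equivalent at every $\beta\neq\bar\beta_c$. If $\bar\beta_c\ne\beta_2$, then $\bar\beta_c>\beta_2$ by \eqref{eq:compare}, and Proposition~\ref{prop:critical} below covers the remaining value $\beta=\bar\beta_c$.
\qed

\subsection{Proof of Corollary~\ref{cor:examples}}

In case (i), Gaussian integration gives $P[Q(\sqrt2B_t)]\le Ct^{-1-\eta}$ for some $\eta>0$. So $G(\infty)<\infty$ and Theorem~\ref{thm:thresholds}(i) applies.

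In case (ii), $P[Q(\sqrt2B_t)]\asymp t^{-1}$ for $t\ge1$. So $G(T)\asymp\log T$ and Theorem~\ref{thm:decay}(i) applies.

In case (iii), we have $\norm Q_*<\infty$ and \eqref{eq:T} holds. Using $P[|B_1|^{-2}]=1/(d-2)$, we find
\[
 P[Q(\sqrt2B_t)]\sim\frac{2^{a-1}b}{d-2}\,\frac1{t(\log t)^a}.
\]
So $G(\infty)<\infty$ exactly when $a>1$, and $G(T)\sim\frac b{d-2}\log\log T$ when $a=1$. Now apply Theorems~\ref{thm:thresholds} and~\ref{thm:clt}.
\qed

\section{The critical point}\label{sec:critical}

The preceding argument needs room between $\beta$ and $\bar\beta_c$. At the critical point we follow the strategy of Junk and Lacoin~\cite{JL1,JL2}: under strong disorder the endpoint localizes when the partition function is large, and this makes the moments grow exponentially. The test function below is chosen to accommodate the long-range part of $Q$.

\begin{proposition}\label{prop:critical}
Assume that $Q(x)\to0$ as $|x|\to\infty$ and that $G(\infty)<\infty$. If $\beta>\beta_2$ and $p(\beta)=0$, then weak disorder holds.
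\end{proposition}

\begin{proof}
Suppose, to the contrary, that $W_\infty=0$. Let $\nu_t$ be the endpoint law of the polymer at time $t$, and put $I_t:=\iint Q(x-y)\,\nu_t(\mathrm dx)\nu_t(\mathrm dy)$. Then $\mathrm d\langle W\rangle_t=\beta^2W_t^2I_t\dd t$.

\emph{Step 1: a test function.} Let $\mathcal L:=\Delta+\beta^2Q$. Since $\beta^2\norm Q_*>1$, the top $\eta$ of the spectrum of $\mathcal L$ on $L^2(\R^d)$ is positive. Since $Q$ vanishes at infinity, the essential spectrum is $(-\infty,0]$. So $\eta$ is a simple eigenvalue, with an even and strictly positive eigenfunction $\varphi\in C_0(\R^d)$.

By dominated convergence, $w:=\int_0^\infty g_{2s}*Q\dd s$ belongs to $C_0(\R^d)$, and $\Delta w=-Q$. We have $\beta^2w\le\frac12$ outside a ball. Hence, for a large constant $b$, the function $h:=b\varphi-2w$ satisfies
\[
 \mathcal Lh=b\eta\varphi+2Q-2\beta^2Qw\ \ge\ Q .
\]
Both $h$ and $\Delta h$ belong to $C_0(\R^d)$.

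Put $J_t:=\iint h(x-y)\,\nu_t(\mathrm dx)\nu_t(\mathrm dy)$. The process $W_t^2J_t$ is the two-replica partition function with terminal weight $h(B^1_t-B_t^2)$. It has drift $W_t^2\iint\mathcal Lh(x-y)\,\nu_t(\mathrm dx)\nu_t(\mathrm dy)$. Its bracket with $W$ has density $2\beta^2W_t^3D_t$, where
\[
 D_t:=\iint(h*\nu_t)(x)\,Q(x-y)\,\nu_t(\mathrm dx)\nu_t(\mathrm dy).
\]
By It\^o's formula, the drift of $W_tJ_t=W_t^2J_t/W_t$ is
\begin{equation}
 W_t\Big(\iint\mathcal Lh\dd\nu_t\dd\nu_t+\beta^2J_tI_t-2\beta^2D_t\Big)
 \ \ge\ W_tI_t\big(1-3\beta^2\norm{h*\nu_t}_\infty\big).
 \label{eq:drift}
\end{equation}

\emph{Step 2: localization at a high level.} Fix $u>1$ and let $\sigma$ be the first time at which $W_t=u$. As $W$ is a continuous martingale tending to zero, $\Pp(\sigma<\infty)=1/u$. Let $A>1$. On $\{\sigma<\infty\}$, let $\tau$ be the first time $t\ge\sigma$ at which
\[
 W_t\notin(u/2,Au)\qquad\text{or}\qquad\norm{h*\nu_t}_\infty\ge\frac1{6\beta^2}.
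\]
This time is finite, because $W_t\to0$. Write $\E_\sigma$ for conditional expectation given $\cF_\sigma$, and put $\xi:=W_\tau/u$, so that $\E_\sigma\xi=1$. By \eqref{eq:drift} and optional stopping,
\[
 \E_\sigma\int_\sigma^\tau W_tI_t\dd t\le2\,\E_\sigma[W_\tau J_\tau-W_\sigma J_\sigma]\le4u\norm h_\infty .
\]
Therefore
\[
 \E_\sigma[\xi\log\xi]=\frac{\beta^2}{2u}\,\E_\sigma\int_\sigma^\tau W_tI_t\dd t\le2\beta^2\norm h_\infty .
\]
We may thus choose $A$, independently of $u$, so that $\E_\sigma[\xi\1_{\{\xi=A\}}]\le\frac14$. Also $\E_\sigma[\xi\1_{\{\xi=1/2\}}]\le\frac12$. Hence the event $\mathcal A:=\{\sigma<\infty,\ \frac12<\xi<A\}$ satisfies $\E[W_\tau\1_{\mathcal A}]\ge\frac14$. For some finite $S=S(u)$, it follows that
\begin{equation}
 \E\big[W_\tau^q\,\1_{\mathcal A}\1_{\{\tau\le S\}}\big]\ge\tfrac18(u/2)^{q-1}.
 \label{eq:gain}
\end{equation}
On $\mathcal A$ we have $\norm{h*\nu_\tau}_\infty\ge1/(6\beta^2)$. Since $h\in C_0(\R^d)$, some cube $z+[0,1)^d$ with $z\in\Z^d$ then has $\nu_\tau$-mass at least $\delta_1$, where $\delta_1>0$ depends only on $h$ and $\beta$.

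\emph{Step 3: restarting.} Let $\Theta(T):=\E W_T^q$, which is nondecreasing in $T$. Let $\nu$ be a probability measure on a cube $z+[0,1)^d$. By Jensen's inequality and stationarity, then by \eqref{eq:heat}, and finally by \eqref{eq:start},
\[
 \E(W_T^\nu)^q\ge\E(W_T^{\nu*g_2})^q\ge c_d^q\,\E(W_T^{g_1})^q\ge c_d^qe^{-\beta^2}\Theta(T).
\]
We restart the environment at the stopping time $\tau$ and keep only the cube found in Step~2. By \eqref{eq:gain},
\[
 \Theta(T+S)\ge\tfrac18(u/2)^{q-1}(\delta_1c_d)^qe^{-\beta^2}\,\Theta(T),\qquad T\ge0 .
\]
For large $u$ the prefactor is at least $2$. Then $\Theta$ grows exponentially, which contradicts Corollary~\ref{cor:Lq}(iii).
\end{proof}

\appendix
\section{Some inequalities}\label{app}

\subsection{The Ornstein--Uhlenbeck semigroup}

\begin{lemma}\label{lem:semigroup}
Let $q\in(1,2]$ and $f\in L^2(\Pp)$.
\begin{enumerate}
\item \textup{(Nelson~\cite{Nel}.)} $\norm{T_{\sqrt{q-1}}f}_2\le\norm f_q$.
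\item \textup{(Stein~\cite[Chapter~III, Theorem~1]{Ste}.)} There is $\alpha_q\in(0,\pi/2)$ such that $\norm{T_{e^{-z}}f}_q\le\norm f_q$ for all complex $z$ with $|\arg z|\le\alpha_q$.
\end{enumerate}
\end{lemma}

\subsection{Convex functions of a Gaussian field}

The following is a consequence of a convexity theorem of Chen~\cite{Chen}.

\begin{lemma}\label{lem:chen}
Let $F=\log W_T-Y$, where $Y$ belongs to the first Wiener chaos. Then
\[
 \tfrac12\Var(F)\le\log\E e^F-\E F\le\frac{\E[Fe^F]}{\E e^F}-\log\E e^F .
\]
\end{lemma}

\begin{proof}
Put $\phi(\lambda):=\lambda^{-1}\log\E e^{\lambda F}$ and $\phi(0):=\E F$. The three quantities in the statement are $\phi'(0)$, $\phi(1)-\phi(0)$ and $\phi'(1)$. It therefore suffices to show that $\phi$ is convex on $(0,\infty)$.

The conditional expectation of $F$ given finitely many Gaussian coordinates is a convex Lipschitz function of those coordinates. By martingale convergence, we may thus assume that $F$ is a convex Lipschitz function of $b_1$, where $b$ is a finite-dimensional Brownian motion. The Bou\'e--Dupuis formula~\cite{BD}, with the drift written as $\lambda v$, reads
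\[
 \phi(\lambda)=\sup_{v\text{ adapted}}\E\Big[F\Big(b_1+\lambda\int_0^1v_s\dd s\Big)-\frac\lambda2\int_0^1|v_s|^2\dd s\Big].
\]
This is a supremum of convex functions of $\lambda$.
\end{proof}

\subsection{An elementary inequality}

\begin{lemma}\label{lem:phi}
Let $\Phi(x)=x\log x-x+1$, $q\in(1,2]$ and $\delta\in(0,1)$. There is $C=C(q,\delta)$ such that, for all real $\xi,u,v$ with $1+\xi+u+v\ge0$,
\[
 \Phi(1+\xi+u+v)\le\frac{1+\delta}2\,\xi^2+C\big(|\xi|^3+u^2+|v|^q\big).
\]
\end{lemma}

\begin{proof}
Put $w:=\xi+u+v\ge-1$. We have
\[
 \Phi(1+w)\le\tfrac12w^2+|w|^3
 \qquad\text{and}\qquad
 \Phi(1+w)\le C\min\{w^2,|w|^q\}.
\]
If $|u|+|v|\le\delta|\xi|/3$, then $|w|\le(1+\delta/3)|\xi|$ and we use the first bound. Otherwise $|w|\le8\delta^{-1}\max\{|u|,|v|\}$ and we use the second.
\end{proof}

\end{document}
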